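\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bepf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\title{Vector and graded bundles from a single homothety:\\ automatic and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski and Rotkiewicz proved that a smooth non-singular action of the multiplicative monoid of non-negative reals comes from a vector bundle, and later that every smooth action comes from a graded bundle. We show that no regularity of the action as a map of two variables is needed, not even continuity. It suffices that the projection be smooth, that one homothety be a diffeomorphism, and that each orbit have a Taylor expansion at zero. In particular, separately smooth actions are smooth, and vector bundles, as well as higher vector bundles, can be characterized by the multiplication by $1/2$ alone. We also settle the case of finite smoothness. For maps of class $C^{l,\omega}$ and weights between $m$ and $n$, our theorem holds exactly when $\int_0^1s^{l-1-n/m}\omega(s)\,ds<\infty$, and we find the optimal modulus of smoothness of homogeneous coordinates. In the H\"older class $C^r$ the condition reads $r>n/m$. A coordinate of weight $w$ may then lose $w/m$ derivatives, but no more, and it loses none along the fibers.

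\bigskip\noindent
\textit{MSC 2020: 58A50, 55R25 (Primary); 22A15, 37C15, 26B35 (Secondary).}
\end{abstract}

\section{Introduction}

Of the two operations in a vector bundle, one is enough to recover the other. Grabowski and Rotkiewicz \cite[Theorem 2.1]{GR1} proved that a smooth action $h:\R_+\times F\to F$ of the multiplicative monoid $\R_+=[0,\infty)$ consists of the homotheties of a unique vector bundle structure on $F$, provided that every non-constant orbit $t\mapsto h_t(z)$ has non-zero velocity at $t=0$. This allowed them to describe higher vector bundles by commuting actions. In \cite{GR2} they removed the condition on the velocity: every smooth action comes from a {\it graded bundle}, whose fiber coordinates carry positive integer weights. The result has since been extended to holomorphic actions, to some other monoids, and to supermanifolds \cite{JR,GL}.

In all these papers the action is smooth as a map of two variables, up to and including $t=0$. The proofs depend on this. Homogeneous coordinates are obtained by differentiating with respect to $t$ at zero, and are then studied by differentiating with respect to the point. For actions of Lie groups, joint smoothness is known to follow from much weaker assumptions \cite{Mo,CM}. The arguments for groups, however, spread regularity by translations, so they cannot reach the absorbing element $0$. It is therefore natural to ask how much regularity the theorem of \cite{GR1,GR2} really needs, and how much it returns.

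We answer both questions. Our hypotheses concern only two of the maps $h_t$, namely $h_0$ and one $h_\tau$ with $0<\tau<1$, and the behavior of each orbit at $t=0$. No uniformity with respect to the orbit is required, and the other maps $h_t$ are not assumed to be continuous. If the two maps are smooth or analytic, so is the resulting bundle. If they are of class $C^{l,\omega}$, a single integral of the modulus $\omega$ decides whether the theorem holds and gives the regularity of homogeneous coordinates. For vector bundles the condition is that the first derivatives be Dini continuous, and maps of class $C^r$, $r>1$, give a bundle of H\"older--Zygmund class $r-1$. Neither statement can be improved, even for actions that are jointly of class $C^1$ or $C^r$, respectively.

The map $h_\tau$ will turn out to be a family of contractions parametrized by the base, so the subject is close to the linearization theory of Koenigs and Sternberg \cite{St}. Normal forms of class $C^r$ are known for every $r$ above the ratio of the extreme exponents of a contraction. We refer to Kvalheim and Revzen \cite{KR} for a fixed point, and to Kalinin \cite{Ka}, who refines \cite{GK}, for continuous families. Smooth linearization along an attracting manifold is treated in \cite{EKR} under non-resonance conditions, and the borderline of $C^1$-linearizability at a fixed point is studied in \cite{EN,TL}. Thus the H\"older threshold, the absence of loss along a fiber, and the Koenigs-type series used below are familiar. Those results start from hypotheses on the linear part, whereas integer weights are in general resonant. What is new here is that the spectral hypotheses and the vanishing of the resonant terms are both deduced from the individual orbits, and that the regularity across the fibers is determined exactly. The idea of taking Taylor coefficients of orbits as coordinates is that of \cite{GR1,GR2}.

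We state the main theorem in Section 2. In Section 3 we show that the orbits determine the action of $h_\tau$ on jets along a fiber. In Section 4 we compute the Taylor coefficients by Richardson extrapolation, with one polynomial that serves all the fibers at once, and this proves the theorem. Section 5 contains the consequences for separately smooth actions, for a single diffeomorphism, and for higher vector bundles. The last section is devoted to examples which show that the results are optimal.

\section{Homogeneous structures without continuity}

Manifolds are smooth, finite-dimensional, Hausdorff, second countable and without boundary. Let $S=\{0\}\cup G$, where $G$ is a non-trivial subgroup of the multiplicative group of positive reals. The main examples are $S=\R_+$ and $S=\{0\}\cup 2^{\Z}$. By an {\it action} of $S$ on a manifold $F$ we mean any family of maps $h_t:F\to F$, $t\in S$, with $h_1=\id$ and $h_t\circ h_s=h_{ts}$. We put $N=h_0(F)$.

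\begin{definition}\label{type}
Let $1\le m\le n$ be integers. An action $h$ is a {\it homogeneous structure of type $(m,n)$} if for every $z\in F$, in a smooth chart centered at $h_0(z)$,
\begin{equation}\label{orbit}
h_t(z)=\sum_{j=m}^n t^jv_j+o(t^n)\qquad(t\to0,\ t\in S),
\end{equation}
where the vectors $v_j$ depend on $z$ and do not all vanish unless $z\in N$.
\end{definition}

\noindent Type $(1,1)$ is the non-singularity condition of \cite{GR1}. The definition does not depend on the chart. For a smooth function $u$ defined near $h_0(z)$ we get an expansion
\begin{equation}\label{coef}
u(h_t(z))=u(h_0(z))+\sum_{w=m}^n t^w u_{(w)}(z)+o(t^n),
\end{equation}
and we call the functions $u_{(w)}$ the {\it Taylor coefficients} of $u$. Nothing is known in advance about their regularity, but the uniqueness of the expansion gives
\begin{equation}\label{hom}
u_{(w)}\circ h_s=s^wu_{(w)}\qquad(s\in S).
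\end{equation}

Following \cite{GR2}, but in the continuous category, we define a {\it graded bundle} as a fibration $\pi:F\to N$ with an atlas of local trivializations $(\pi,\zeta):\pi^{-1}(U)\to U\times\R^q$ of the following kind. Each {\it homogeneous coordinate} $\zeta^i$ has a positive integer {\it weight} $w_i$. On overlaps, a coordinate of weight $w$ is a weighted homogeneous polynomial of weight $w$ in the coordinates of the other chart, with coefficients continuous on the base. The {\it homotheties} are given by $H_t(x,\zeta)=(x,(t^{w_i}\zeta^i))$. Vector bundles are the graded bundles with all weights equal to $1$. The rank and the weights may differ on different components of $N$.

Let $l\ge1$ be an integer and let $\omega$ be a {\it modulus}, i.e. a continuous concave non-decreasing function on $[0,\infty)$ which vanishes exactly at $0$. A $C^l$-map is of class $C^{l,\omega}$ if its derivatives of order $l$ locally have modulus of continuity $C\omega$. This class is stable under compositions and local inverses. The {\it H\"older case} is $\omega(s)=s^\alpha$ with $0<\alpha\le1$; we then write $C^{l,\alpha}$ and $r=l+\alpha$. Put
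\begin{equation}\label{Om}
\Omega(s)=s^l\omega(s),\qquad \Omega_w(\delta)=\int_0^\delta \frac{\Omega(s)}{s^{w/m}}\,\frac{ds}{s}.
\end{equation}
We write $\Delta_v\phi=\phi(\cdot+v)-\phi$. The H\"older--Zygmund class $\Lambda^s$, $s>0$, consists of the continuous functions with $\Delta_v^L\phi=O(|v|^s)$ locally uniformly, for an integer $L>s$. It does not depend on $L$, and for non-integer $s$ it is the usual H\"older class $C^s$ (see \cite[Section 2.5]{Tr}).

\begin{theo}\label{main}
Let $h$ be a homogeneous structure of type $(m,n)$ on $F$. Assume that $h_0$ is of class $C^{l,\omega}$, that $h_\tau$ is a $C^{l,\omega}$-diffeomorphism for one $\tau\in S\cap(0,1)$, and that
\begin{equation}\label{D}
\Omega_n(1)<\infty .
\end{equation}
Then $N$ and the fibers of $h_0$ are closed $C^{l,\omega}$-submanifolds of $F$, and the following holds.
\begin{description}
\item{(a)} The map $h_0:F\to N$ carries a unique graded bundle structure whose coordinates of weight $w$ can be chosen among the Taylor coefficients $u_{(w)}$ of smooth functions. Its weights lie between $m$ and $n$, and $h_t$ is its homothety for every $t\in S$.
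\item{(b)} These coordinates are $C^l$-charts on the fibers. In the H\"older case they are $C^{l,\alpha}$-charts.
\item{(c)} For every smooth $u$ we have, locally uniformly in any smooth chart,
$$|\Delta_v^{l+1}u_{(w)}|\le C\,\Omega_w(|v|).$$
In the H\"older case, (\ref{D}) means $r>n/m$, and $u_{(w)}\in\Lambda^{r-w/m}$.
\item{(d)} If $h_0$ and $h_\tau$ are smooth, the graded bundle is smooth. If $F$, $h_0$ and $h_\tau$ are real analytic, it is real analytic.
\end{description}
\end{theo}

\noindent The proof occupies the next two sections. For $m=n=1$ we obtain a vector bundle. In this case (\ref{D}) is automatic for $l\ge2$, and for $l=1$ it is the Dini condition $\int_0^1\omega(s)\,ds/s<\infty$. Part (d) then contains \cite[Theorem 2.1]{GR1}.

\begin{re}\label{uniq}
Uniqueness can also be expressed without Taylor coefficients. In the H\"older case, consider any graded bundle structure with homotheties $h_t$ whose coordinates $\eta$ are $C^{l,\alpha}$-charts on the fibers. It has the same weights as the structure in (a), since these can be read off from the derivative of $h_\tau$ along $N$. Write a coordinate $\eta^i$ of weight $w$ as a function of $\zeta$ on one fiber, with Taylor polynomial $\mathcal P$ of degree $l$ at $0$. As $mr>n$,
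$$t^w\eta^i(\zeta)=\eta^i(H_t\zeta)=\mathcal P(H_t\zeta)+o(t^n).$$
So $\eta^i$ is the part of $\mathcal P$ of weight $w$, and its coefficients are continuous on the base because $\eta^i$ is continuous. By symmetry the two structures coincide. For $m=n=1$ and any $\omega$, the same argument gives uniqueness among the vector bundle structures whose linear functions are differentiable along the fibers.
\end{re}

\section{Orbits and jets along a fiber}

In this section and the next we assume the hypotheses of Theorem \ref{main}, and we write $f=h_\tau$, $\pi=h_0$, $\kappa=n/m$. Positive constants are denoted by $c$ and $C$. Since $\omega$ is monotone and $\omega(2s)\le2\omega(s)$, comparison of sums with integrals gives, for $m\le w\le n$,
\begin{equation}\label{sums}
\delta^{-w/m}\Omega(\delta)\le C\Omega_w(\delta),\qquad
\sum_{j\ge k}\tau^{-wj}\Omega(\tau^{mj})\le C\Omega_w(\tau^{mk}).
\end{equation}
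In particular $\Omega(s)=o(s^\kappa)$. The remainder in the Taylor formula of order $l$ for a $C^{l,\omega}$-function is $O(\Omega)$, and $\Omega(t^m)=o(t^n)$. Hence (\ref{coef}) holds for all functions of class $C^{l,\omega}$. The first derivative of such a function has modulus $C\omega_1$, where $\omega_1=\omega$ if $l=1$, and $\omega_1(s)=s$ if $l\ge2$. By (\ref{D}),
\begin{equation}\label{dini}
\sum_k\omega_1(\rho^k)<\infty\qquad\text{for every }0<\rho<1 .
\end{equation}

We first linearize the retraction $\pi$ by a device of H.~Cartan. Take a chart centered at $p\in N$. The derivative $E=D\pi(0)$ is a projection, and the map
$$\psi=E\circ\pi+(1-E)\circ(\id-\pi)$$
satisfies $D\psi(0)=1$ and $\psi\circ\pi=E\circ\psi$. So there is a $C^{l,\omega}$-chart $(x,y)$ centered at $p$, with $y\in\R^q$, in which
$$\pi(x,y)=(x,0),\qquad f(x,y)=(x,g_x(y)),\qquad g_x(0)=0 .$$
The formula for $f$ follows from $\pi\circ f=f\circ\pi=\pi$. Thus the fixed point set $N$ of $\pi$ is a closed submanifold. Every point of $F$ is carried into such a chart by an iterate of $f$, and $\pi=\pi\circ f^k$. Hence $\pi$ is a submersion onto $N$, and its fibers are closed $C^{l,\omega}$-submanifolds. We put $A_x=Dg_x(0)$.

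We shall use the strong stable manifold theorem in the following form (\cite[Section 5]{HPS}, \cite[Chapter 5]{Sh}). {\it Let $g$ be a local $C^1$-diffeomorphism of $\R^q$ fixing $0$, and let $\sigma\in(0,1)$ differ from the moduli of all eigenvalues of $Dg(0)$. There is a $C^1$-submanifold $W\ni0$, whose dimension is the number of eigenvalues of modulus less than $\sigma$, such that the orbits of the points of $W$ are $O(\sigma^k)$, and every orbit which is $O(\sigma^k)$ enters $W$.}

\begin{lem}\label{band}
Every eigenvalue $\mu$ of $A_x$ satisfies $\tau^n\le|\mu|\le\tau^m$.
\end{lem}
\bepf Apply the above theorem to $g_x$. If $\sigma>\tau^m$, then by (\ref{orbit}) the fiber is the union of the submanifolds $f^{-k}(W)$, so $\dim W=q$. If $\sigma<\tau^n$, then all the vectors $v_j$ in (\ref{orbit}) vanish for the points of $W$, so $W=\{0\}$. \epf

Consequently, we can choose a norm on $\R^q$ and small balls $U\ni0$ in the base and $B\ni0$ in $\R^q$ such that $\|Dg_x(y)\|\le\rho<1$ on $U\times B$. Then $f$ maps $U\times B$ into itself and $|g_x^k(y)|\le\rho^k|y|$. These properties persist when the radii are decreased. We take the radii so small that all the functions under consideration are defined near the closure of $U\times B$.

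\begin{lem}\label{iter}
\begin{description}
\item{(a)} Let $x\in U$ and $0<\sigma<1$, and assume $\|A_x^k\|\le M\sigma^k$ for all $k\ge0$. Then the maps $\sigma^{-k}g_x^k$ are bounded in $C^l(B)$, and in $C^{l,\alpha}(B)$ in the H\"older case. The bound depends on $x$ only through $M$. In particular $|g_x^k(y)|\le C\sigma^k|y|$.
\item{(b)} The iterates $f^k$, $k\ge0$, are bounded in $C^{l,\omega}(U\times B)$.
\end{description}
\end{lem}
\bepf (a) Write $g=g_x$, and use the norm $|v|_x=\sup_k\sigma^{-k}|A_x^kv|$, which lies between $|v|$ and $M|v|$. In this norm $\|A_x\|\le\sigma$, so
$$\|Dg(g^k(y))\|\le\sigma(1+\epsilon_k),\qquad \epsilon_k=C\omega_1(\rho^k),$$
and $\sum\epsilon_k<\infty$ by (\ref{dini}). This gives $\|Dg^k\|\le C\sigma^k$. For $2\le i\le l$ the chain rule reads
$$D^ig^{k+1}=(Dg\circ g^k)\,D^ig^k+\dots,$$
where each omitted term contains at least two derivatives of $g^k$, all of order less than $i$. By induction on $i$, the suprema $a_k=\|D^ig^k\|$ satisfy
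$$a_{k+1}\le\sigma(1+\epsilon_k)a_k+C\sigma^{2k},$$
so $a_k=O(\sigma^k)$. In the H\"older case the $\alpha$-seminorm of $Dg\circ g^k$ is $O(\sigma^{\alpha k})$. Hence the $\alpha$-seminorms of $D^lg^k$ satisfy the same inequality with $C\sigma^{(1+\alpha)k}$ as the last term, and they are $O(\sigma^k)$ as well.

(b) Put $G_k(x,y)=g_x^k(y)$, and differentiate $G_{k+1}=g_x(G_k)$ with respect to all the variables. For $1\le i\le l$, the derivative $D^iG_{k+1}$ is the sum of $(Dg_x\circ G_k)D^iG_k$ and of terms involving only derivatives of $G_k$ of order less than $i$. By induction on $i$, the suprema of $D^iG_k$ satisfy $a_{k+1}\le\rho a_k+C$, so they are bounded. In particular the maps $G_k$ are uniformly Lipschitz. The same formula now gives the same inequality for the $\omega$-seminorms of $D^lG_k$. \epf

The next proposition replaces the differentiation of the action at $t=0$. Let $J$ be the space of $l$-jets at $0$ of complex functions on $\R^q$, and let $T_x:J\to J$ be induced by $u\mapsto u\circ g_x$. We call an eigenvalue {\it semisimple} if it has no non-trivial Jordan block.

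\begin{prop}\label{jets}
The map $A_x$ is diagonalizable, with eigenvalues among $\tau^m,\dots,\tau^n$. The eigenvalues of $T_x$ are among the numbers $\tau^j$, $0\le j\le ln$, and those with $j\le n$ are semisimple.
\end{prop}
\bepf We omit the index $x$. Let $I\subset J$ consist of the jets of those $C^{l,\omega}$-functions $u$ for which
$$u(g^k(y))=o(\tau^{nk})\qquad\text{for every }y\in B.$$
A $C^{l,\omega}$-function with zero jet is $O(\Omega(|y|))$, so this condition depends only on the jet. The subspace $I$ is $T$-invariant, and by (\ref{coef})
$$Q(T)J\subset I,\qquad\text{where}\quad Q(X)=(X-1)\prod_{j=m}^n(X-\tau^j).$$
Let $\mu$ be an eigenvalue of $T$ with $|\mu|\ge\tau^n$. We claim that $\mu$ is a root of $Q$ and is semisimple, provided that for some $\sigma\in(0,1)$
\begin{equation}\label{good}
\sup_k\sigma^{-k}\|A^k\|<\infty\qquad\text{and}\qquad\sum_k|\mu|^{-k}\Omega(\sigma^k)<\infty .
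\end{equation}
Suppose that the jet of $u$ lies in $I$ and is annihilated by $T-\mu$. Then $R=u\circ g-\mu u$ has zero jet, and $\mu^{-k}u\circ g^k\to0$ pointwise. Therefore $u=-\sum_{k\ge0}\mu^{-k-1}R\circ g^k$. By Lemma \ref{iter}(a) and dominated convergence,
$$|u(y)|\le C|y|^l\sum_k|\mu|^{-k}\sigma^{lk}\omega(\sigma^k|y|)=o(|y|^l),$$
so the jet of $u$ is zero. It follows that the generalized eigenspace of $\mu$ meets $I$ trivially, and hence it is annihilated by $Q(T)$. As $Q$ has simple roots, the claim is proved. Note that the transpose of $A$ is a subquotient of $T$, so the claim applies to the eigenvalues of $A$ too.

If $|\mu|>\tau^n$, then (\ref{good}) holds with $\sigma$ slightly greater than $\tau^m$, by Lemma \ref{band} and the bound $\Omega(s)=O(s^\kappa)$. If $|\mu|=\tau^n$, then (\ref{good}) holds with $\sigma=\tau^m$, by (\ref{sums}), once we know that the powers of $L=\tau^{-m}A$ are bounded. For $m<n$ they are bounded, because the eigenvalues of $A$ of modulus $\tau^m$ are semisimple by the case already treated.

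For $m=n$ we compare volumes. In this case $|\det A|=\tau^{mq}$, so (\ref{dini}) gives $|\det Dg^k|\ge c\tau^{mqk}$ on $B$. By (\ref{orbit}), the relatively closed sets
$$K_M=\{y\in B:\ |g^k(y)|\le M\tau^{mk}\ \text{for all }k\},\qquad M=1,2,\dots,$$
cover $B$. Fix $M$ for which $K_M$ has positive volume. The sets $Z_k=\tau^{-mk}g^k(K_M)$ lie in the ball $|y|\le M$, and their volumes are bounded below by some $c>0$. For fixed $j$, the map $y\mapsto\tau^{-m(k+j)}g^j(\tau^{mk}y)$ sends $Z_k$ onto $Z_{k+j}$, and it converges to $L^j$ uniformly on this ball as $k\to\infty$. So for large $k$ the set $Z_k$ is contained in
$$\{y:\ |y|\le M,\ |L^jy|\le M+1\}.$$
The latter set lies in a slab of width at most $C/\|L^j\|$, so its volume is at most $C/\|L^j\|$. Hence $\|L^j\|$ is bounded.

We have shown that all eigenvalues of $T$ of modulus at least $\tau^n$ are semisimple roots of $Q$. With Lemma \ref{band} this proves the statement about $A$. Finally, $T$ is triangular with respect to the order of vanishing, so its eigenvalues are products of at most $l$ eigenvalues of $A$. \epf

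\section{Homogeneous coordinates}

For $m\le w\le n$ consider the polynomial
$$P_w(X)=\prod_{0\le j\le ln,\ j\ne w}\left(\frac{X-\tau^j}{\tau^w-\tau^j}\right)^{\dim J}.$$
By Proposition \ref{jets}, for every $x\in U$ we have $(T_x-\tau^w)P_w(T_x)=0$, and $P_w(A_x)$ is the spectral projection of $A_x$ corresponding to $\tau^w$. In particular $A_x^k=\sum_w\tau^{wk}P_w(A_x)$, so Lemma \ref{iter}(a) applies with $\sigma=\tau^m$, uniformly in $x$.

For a smooth function $u$ defined near $p$ put
$$\tilde u=P_w(f^*)u,\qquad R=\tilde u\circ f-\tau^w\tilde u,\qquad\text{where } f^*u=u\circ f .$$
The point of this definition is that $P_w$ does not depend on $x$. The functions $\tilde u$ and $R$ are therefore finite linear combinations of the functions $u\circ f^i$, and they are of class $C^{l,\omega}$ in all the variables.

\begin{prop}\label{series}
On $U\times B$ we have, for every $k\ge0$,
\begin{equation}\label{ser}
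u_{(w)}=\tau^{-wk}\,\tilde u\circ f^k+\sum_{j\ge k}\tau^{-w(j+1)}R\circ f^j .
\end{equation}
Moreover, uniformly in $x\in U$,
\begin{equation}\label{rem}
\|R\circ f^j(x,\cdot)\|_{C^l(B)}\le C\,\Omega(\tau^{mj}),
\end{equation}
and in the H\"older case the same bound holds in $C^{l,\alpha}(B)$.
\end{prop}
\bepf Since $P_w(\tau^w)=1$ and $P_w(\tau^j)=0$ for the other $j$ with $0\le j\le n$, the expansion (\ref{coef}) gives
\begin{equation}\label{rich}
\tilde u(f^k(z))=\tau^{wk}u_{(w)}(z)+o(\tau^{nk}).
\end{equation}
Thus $\tau^{-wk}\tilde u\circ f^k\to u_{(w)}$ pointwise, and (\ref{ser}) is a telescoping sum.

For every $x$ the function $R(x,\cdot)$ has zero $l$-jet at $0$. Hence $|D_y^iR(x,y)|\le C|y|^{l-i}\omega(|y|)$ for $i\le l$. It follows that the function $y\mapsto R(x,\epsilon y)$ has $C^l$-norm $O(\Omega(\epsilon))$ on bounded sets, and $C^{l,\alpha}$-norm $O(\epsilon^r)$ in the H\"older case. Take $\epsilon=\tau^{mj}$ and compose this function with $\epsilon^{-1}g_x^j$. Lemma \ref{iter}(a) yields (\ref{rem}). \epf

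\noindent\textit{Proof of Theorem \ref{main}.} By (\ref{sums}) and (\ref{rem}), the series (\ref{ser}) converges uniformly together with its $y$-derivatives up to order $l$. So $u_{(w)}$ and these derivatives are continuous on $U\times B$. In the H\"older case $u_{(w)}$ is of class $C^{l,\alpha}$ in $y$. Also $u_{(w)}(x,0)=0$ and
\begin{equation}\label{lin}
D_yu_{(w)}(x,0)=D_y\tilde u(x,0)=D_yu(x,0)\circ P_w(A_x).
\end{equation}

Choose smooth functions $u^1,\dots,u^q$ near $p$ such that the covectors $D_yu^i(0,0)$ form a basis of eigenvectors of the transpose of $A_0$, with eigenvalues $\tau^{w_i}$. Put
$$\zeta^i=u^i_{(w_i)},\qquad \Phi=(\pi,\zeta):\pi^{-1}(U)\to U\times\R^q .$$
By (\ref{hom}), $\Phi\circ h_t=H_t\circ\Phi$ for all $t\in S$. By (\ref{lin}), $D_y\zeta(0,0)$ is invertible. We apply the inverse function theorem with a parameter. After decreasing the radii, $\Phi$ maps $U\times B$ homeomorphically onto an open set containing $U\times B'$ for some ball $B'\ni0$, and it is a $C^l$-diffeomorphism on each $\{x\}\times B$. Now $\pi^{-1}(U)$ is the increasing union of the open sets $f^{-k}(U\times B)$, and $U\times\R^q$ is the union of the sets $H_\tau^{-k}(U\times B')$. The identity $\Phi=H_\tau^{-k}\circ\Phi\circ f^k$ shows that $\Phi$ is a homeomorphism of $\pi^{-1}(U)$ onto $U\times\R^q$, with the regularity along the fibers stated in (b). In the same way, every Taylor coefficient is continuous on its whole domain.

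Next we show that every Taylor coefficient is a polynomial in $\zeta$. Fix $x\in U$. By (\ref{lin}), the functions $\tilde u^i=P_{w_i}(f^*)u^i$ form a $C^{l,\omega}$-chart on the fiber, centered at $(x,0)$. Let $u$ be smooth near $(x,0)$, and let $\mathcal P_x$ be the Taylor polynomial of degree $l$ of its restriction to the fiber, in this chart. For $z$ in the fiber, (\ref{rich}) and $\Omega(s)=o(s^\kappa)$ give
$$u(f^k(z))=\mathcal P_x\big(\tau^{w_1k}\zeta^1(z),\dots,\tau^{w_qk}\zeta^q(z)\big)+o(\tau^{nk}).$$
Comparing with (\ref{coef}), we see that $u_{(w)}$ is the part of $\mathcal P_x(\zeta)$ of weight $w$. Its coefficients are continuous in $x$, since $u_{(w)}$ is continuous. Hence the trivializations $\Phi$ form a graded bundle atlas. Any other atlas whose coordinates are Taylor coefficients is polynomially related to it, and the inverse transition maps are polynomial too. Indeed, such a transition map is bijective and triangular with respect to the weights, so its linear diagonal blocks are invertible. This proves (a) and (b).

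To prove (c), take a point $z$ in the domain of $u_{(w)}$, a smooth chart around $z$, and a set $U\times B$ centered at $\pi(z)$. Some iterate $f^{k_0}$ maps a small closed ball $O$ around $z$ into $U\times B$. For $k\ge k_0$ the formula (\ref{ser}) holds on $O$. Put $\phi_k=\tau^{-wk}\tilde u\circ f^k$. By (\ref{sums}), (\ref{rem}) and Lemma \ref{iter}(b),
$$\sup_O|u_{(w)}-\phi_k|\le C\Omega_w(\tau^{mk}),\qquad \|\phi_k\|_{C^{l,\omega}(O)}\le C\tau^{-wk}.$$
We now argue as in Bernstein's inverse approximation theorem. For any $\phi$,
$$\Delta_v^l\phi=\int_{[0,1]^l}D^l\phi\big(\cdot+(s_1+\dots+s_l)v\big)(v,\dots,v)\,ds,$$
so $|\Delta_v^{l+1}\phi|\le C\|\phi\|_{C^{l,\omega}}\Omega(|v|)$. Therefore, near $z$,
$$|\Delta_v^{l+1}u_{(w)}|\le C\Omega_w(\tau^{mk})+C\tau^{-wk}\Omega(|v|).$$
For small $v$ choose $k$ with $\tau^{mk}\le|v|<\tau^{m(k-1)}$. By (\ref{sums}), both terms are then $O(\Omega_w(|v|))$. In the H\"older case $\Omega_w(\delta)$ is a constant multiple of $\delta^{r-w/m}$, which completes the proof of (c).

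If $\pi$ and $f$ are smooth, (c) applies with $\omega(s)=s$ and every $l\ge\kappa$. The Taylor coefficients do not depend on $l$, so they are smooth. The base is smooth, and each $\Phi$ is a smooth bijection with invertible derivative, so the bundle is smooth.

In the analytic case the chart $(x,y)$ is analytic, and we take the $u^i$ analytic. Fix $l\ge\kappa$, a number $\sigma\in(\tau^m,1)$ with $\sigma^{l+1}<\tau^n$, and a norm on $\C^q$ with $\|A_0\|\le\tau^m$. On a small product of complex balls, the holomorphic extensions satisfy $|g_x(y)|\le\sigma|y|$ and $|R(x,y)|\le C|y|^{l+1}$. The series (\ref{ser}) converges uniformly there. So the coordinates $\zeta^i$ are analytic near $p$, and by (\ref{hom}) on the whole of $\pi^{-1}(U)$ for small $U$. This proves (d). \epf

\section{Separately smooth actions and higher vector bundles}

For jointly smooth actions the non-degeneracy of the orbits is automatic \cite{GR2}. This remains true in our setting, and it gives a theorem of Hartogs type.

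\begin{theo}\label{hartogs}
Let $h$ be an action of $S$ on $F$ such that $h_0$ is smooth and $h_\tau$ is a smooth diffeomorphism for one $\tau\in S\cap(0,1)$. Assume that every orbit $t\mapsto h_t(z)$ has a Taylor expansion of every order at $t=0$, with constant term $h_0(z)$. Then $h$ is the action by homotheties of a unique smooth graded bundle structure on $F$. In particular, an action of $\R_+$ which is smooth in each of the two variables separately is smooth.
\end{theo}
\bepf Put $f=h_\tau$ and let $p\in N$. For some $n\ge1$ we have $|f(z)-f(z')|\ge\tau^n|z-z'|$ on a small chart around $p$. Let $U$ be the part of $N$ in this chart. If $z\in h_0^{-1}(U)\setminus N$, then $f^k(z)$ tends to the fixed point $h_0(z)$ without reaching it. Therefore $|f^k(z)-h_0(z)|\ge c\tau^{nk}$ for large $k$. So $h$ is of type $(1,n)$ on the invariant open set $h_0^{-1}(U)$, and Theorem \ref{main}(d) applies there. By Remark \ref{uniq}, the local structures are unique and agree on overlaps. \epf

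The same property follows for all the monoids considered in \cite{JR}, namely $(\C,\cdot)$, matrix monoids and monoids of jets.

\begin{cor}
Let $\mathcal G$ be a smooth monoid with an absorbing element $o$. Assume that there is a smooth monoid homomorphism $\gamma:\R_+\to\mathcal G$ with $\gamma(0)=o$. Then every separately smooth left or right action of $\mathcal G$ on a manifold $F$ is smooth.
\end{cor}
\bepf It suffices to treat left actions. By Theorem \ref{hartogs}, left multiplication by $\gamma(t)$ makes $F$ a smooth graded bundle with projection $z\mapsto oz$, and makes $\mathcal G$ a graded bundle over the point $o$. Since $oa=o$, every $a\in\mathcal G$ preserves the fibers of $F$. Let $\zeta$ be a coordinate of weight $w$ on $F$. For fixed $z$, the function $a\mapsto\zeta(az)$ is smooth and homogeneous of weight $w$ on $\mathcal G$. By the argument of Remark \ref{uniq}, it lies in the finite-dimensional space of polynomials of weight $w$. Choose points $a_i$ and polynomials $\phi_i$ such that $\phi=\sum_i\phi(a_i)\phi_i$ for every $\phi$ in this space. Then $\zeta(az)=\sum_i\phi_i(a)\zeta(a_iz)$, which is smooth in $(a,z)$. \epf

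The smoothness of $h_0$ can in turn be replaced by a topological condition. Once the fixed point set is known to be a normally attracting submanifold, the following is a case of Fenichel's theorem on the asymptotic phase \cite{Fe}. We give a direct proof.

\begin{prop}\label{phase}
Let $f$ be a smooth diffeomorphism of $F$ whose iterates $f^k$ converge locally uniformly to a map $\pi$. Assume that for some $\tau\in(0,1)$ and every $z$ we have $f^k(z)-\pi(z)=O(\tau^k)$ in a chart. Then $\pi$ is smooth.
\end{prop}
\bepf The map $\pi$ is a continuous retraction onto the set $N$ of fixed points of $f$. Take a chart centered at $p\in N$. By locally uniform convergence, the forward orbits of points close enough to $p$ stay in any given neighborhood of $p$.

Let $V_+$ and $V_-$ be the spectral subspaces of $A=Df(0)$ corresponding to $|\mu|\ge1$ and $|\mu|<1$. Choose $\sigma\in(\tau,1)$ and norms on $V_\pm$ such that $\|A|_{V_-}\|<\sigma$ and $\|(A|_{V_+})^{-1}\|<1/\sigma$, and use the maximum norm on $V_+\oplus V_-$. Near $0$ the Lipschitz constant of $f-A$ is arbitrarily small. So, if the difference $e$ of two points near $0$ satisfies $|e_+|\ge|e_-|$, then the difference $e'$ of their images satisfies $|e'_+|\ge|e'_-|$ and $|e'|\ge\sigma|e|$.

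The equation $(f(z)-z)_-=0$ defines near $0$ a smooth submanifold $\Gamma$ which is tangent to $V_+$ and contains $N$. For $z\in\Gamma$ close to $0$ we get
$$|f^{k+1}(z)-f^k(z)|\ge\sigma^k|f(z)-z|.$$
The left-hand side is $O(\tau^k)$, so $f(z)=z$. Thus $N=\Gamma$ near $p$, and $A=\id$ on $V_+$.

Straighten $N$ to $\{y=0\}$ by a change of coordinates tangent to the identity. Near $0$, the map $f$ then contracts $|y|$ by the factor $\sigma$, and $|f(z)-z|\le C|y|$. Hence $|f^{k+1}-f^k|\le C\sigma^k$ on a small ball. Given $j$, choose $M>1$ with $\sigma M^{2j}<1$. Since $\|A\|\le1$, the orbits starting in a smaller ball stay in the region where $\|Df\|\le M$. The chain rule, used as in Lemma \ref{iter}, gives $\|f^k\|_{C^{2j}}\le CM^{2jk}$ on this ball. By the interpolation inequality $\|\phi\|_{C^j}^2\le C\|\phi\|_{C^0}\|\phi\|_{C^{2j}}$, the sequence $f^k$ converges there in $C^j$. So $\pi$ is of class $C^j$ near $N$, and then everywhere, because $\pi=\pi\circ f^k$. \epf

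\begin{theo}\label{half}
A smooth diffeomorphism $f$ of $F$ is the multiplication by $1/2$ in a smooth vector bundle structure on $F$ if and only if
\begin{description}
\item{(a)} the iterates $f^k$ converge locally uniformly to a map $\pi$, and
\item{(b)} for every $z$ with $f(z)\ne z$, the sequence $2^k(f^k(z)-\pi(z))$, computed in a chart around $\pi(z)$, has a non-zero limit.
\end{description}
The vector bundle structure is then unique.
\end{theo}
\bepf The conditions are clearly necessary. Conversely, $h_{2^{-k}}=f^k$ and $h_0=\pi$ define a homogeneous structure of type $(1,1)$ for $S=\{0\}\cup2^{\Z}$. The map $h_0$ is smooth by Proposition \ref{phase}, so Theorem \ref{main}(d) and Remark \ref{uniq} apply. \epf

Recall from \cite{GR1} that a {\it $d$-vector bundle} is a manifold with $d$ smooth vector bundle structures whose homotheties commute.

\begin{cor}
The $d$-vector bundle structures on $F$ are in one-to-one correspondence with the $d$-tuples of commuting smooth diffeomorphisms $f_1,\dots,f_d$, each of which satisfies conditions (a) and (b) of Theorem \ref{half}.
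\end{cor}
\bepf Let $\phi$ be a smooth self-map of a vector bundle which commutes with the multiplication by $1/2$. It preserves the zero section, which is the fixed point set, and it maps fibers into fibers. On a fiber, $\phi(y)=2^k\phi(2^{-k}y)\to D\phi(0)y$, so $\phi$ commutes with all the homotheties. Let $h^i$ be the action determined by $f_i$. The above observation shows first that $f_j$ commutes with every $h^i_t$, and then that $h^i_t$ commutes with every $h^j_s$. The converse is obvious. \epf

\section{Optimality}

We now show that neither the condition (\ref{D}) nor the estimate in Theorem \ref{main}(c) can be improved, for any $l$, $\omega$, $m$ and $n$. In the examples, the whole monoid $\R_+$ acts on $\R^3$, with coordinates $(x,y,z)$, by maps of class $C^{l,\omega}$. We put $y_+=\max(y,0)$ and fix a smooth non-decreasing function $\chi$ with $\chi(s)=0$ for $s\le1$ and $\chi(s)=1$ for $s\ge2$.

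\begin{lem}\label{bumps}
Let $G_k$, $k\ge1$, be smooth functions on $\R^2$, uniformly bounded together with their derivatives up to order $l+1$, and supported in a fixed strip $c\le y\le C$ with $c>0$. Then $\sum_k\Omega(2^{-k})G_k(2^kx,2^ky)$ is of class $C^{l,\omega}$.
\end{lem}
\bepf At each point only a bounded number of terms is non-zero. The $C^l$-norm of the $k$th term is $O(\omega(2^{-k}))$, so the series converges in $C^l$. Over a distance $\delta$, the $l$th derivative of this term changes by at most $C\omega(2^{-k})\min(1,2^k\delta)$. By concavity, this is at most $C\omega(\delta)$. \epf

\begin{theo}\label{sharp1}
Assume $\Omega_n(1)=\infty$. There is a homogeneous structure of type $(m,n)$ on $\R^3$, with $h_0=0$ and all $h_t$ of class $C^{l,\omega}$, for which the Taylor coefficient $z_{(n)}$ is not differentiable. For $m=n=1$ the action is jointly of class $C^1$ on $\R_+\times\R^3$, and it is not the scalar multiplication of any vector space structure whose linear functions are differentiable.
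\end{theo}
\bepf Let $\psi$ be a continuous function on $\R$, supported in $[-\frac12,\frac12]$ and not differentiable at $0$. Write $\psi=\sum_{j\ge1}\psi_j$, where the $\psi_j$ are smooth, supported in $[-1,1]$, and $\sum\|\psi_j\|_{C^0}<\infty$. Put $\varepsilon_j=2^{-j}/(1+\|\psi_j\|_{C^{l+1}})$ and $\kappa=n/m$. By assumption $\sum_k2^{k\kappa}\Omega(2^{-k})=\infty$. So there are disjoint finite sets $K_j$ of positive integers, and numbers $c_k$, such that
$$\sum_{k\in K_j}c_k=1,\qquad 0\le c_k\le\varepsilon_j2^{k\kappa}\Omega(2^{-k})\quad(k\in K_j).$$
Define smooth functions $\chi_j$ and $\beta_j$, and a continuous function $\beta$, by
$$\chi_j(y)=\sum_{k\in K_j}c_k\chi(2^ky),\qquad \beta_j(x,y)=y_+^\kappa\,\psi_j(x/y)\chi_j(y),\qquad\beta=\sum_j\beta_j .$$
The formula
$$h_t(x,y,z)=\big(t^mx,\ t^my,\ t^n(z+\beta(x,y))-\beta(t^mx,t^my)\big)$$
defines an action of $\R_+$, since it is diagonal in the coordinates $(x,y,z+\beta)$. For fixed $t>0$, the function $\theta_t(s)=s_+^\kappa(\chi(s)-\chi(t^ms))$ is smooth, with compact support in $(0,\infty)$, and
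$$t^n\beta(x,y)-\beta(t^mx,t^my)=t^n\sum_j\sum_{k\in K_j}c_k2^{-k\kappa}\psi_j(x/y)\,\theta_t(2^ky).$$
By the choice of $c_k$ and $\varepsilon_j$, Lemma \ref{bumps} applies. So $h_t$ is of class $C^{l,\omega}$.

Each $\beta_j(t^mx,t^my)$ vanishes for small $t$ and is bounded by $t^ny_+^\kappa\|\psi_j\|_{C^0}$. Hence $\beta(t^mx,t^my)=o(t^n)$. Thus $h$ is of type $(m,n)$ and $z_{(n)}=z+\beta$. This function is not differentiable at $(0,1,0)$, because $\beta(x,1)=\psi(x)$.

Let $m=n=1$, which forces $l=1$. Then $0\le\chi_j\le1$ and $|s\chi_j'(s)|\le C\varepsilon_j$, so $|\chi_j(y)-\chi_j(ty)|\le C\varepsilon_j|\log t|$. On a compact subset of $\R_+\times\R^2$ consider the smooth function
$$t\beta_j(x,y)-\beta_j(tx,ty)=t\,y_+\psi_j(x/y)\big(\chi_j(y)-\chi_j(ty)\big).$$
This function and its $t$-derivative are bounded by $C\|\psi_j\|_{C^0}$. Its derivatives in $x$ and $y$ are bounded by $C\|\psi_j\|_{C^1}\varepsilon_j\,t(1+|\log t|)\le C2^{-j}$. Summing over $j$, we see that $h$ is jointly $C^1$.

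Finally, a differentiable function $\eta$ with $\eta\circ h_t=t\eta$ satisfies
$$\eta=\lim_{t\to0}t^{-1}\eta\circ h_t=D\eta(0)(x,y,z+\beta).$$
As $\beta$ is not differentiable, $\eta$ does not depend on $z$. So such functions do not separate points. \epf

\begin{theo}\label{sharp2}
Assume $\Omega_n(1)<\infty$ and let $m\le w\le n$. There is a homogeneous structure of type $(m,n)$ on $\R^3$, with all $h_t$ of class $C^{l,\omega}$, which has the following properties.
\begin{description}
\item{(a)} On every neighborhood of $(0,1,0)$, the supremum of $|\Delta_v^{l+1}z_{(w)}|$ over $|v|\le\delta$ is at least $c\,\Omega_w(\delta)$ for small $\delta$.
\item{(b)} In the H\"older case, every system of homogeneous coordinates of the resulting graded bundle, defined over a neighborhood of $0$, contains a coordinate of weight $w$ which is not of class $C^s$ for any $s>r-w/m$.
\end{description}
In the H\"older case with $m=n=1$ there is also an action, jointly of class $C^{l,\alpha}$, for which the addition of the resulting vector bundle is not of class $C^s$ for any $s>r-1$.
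\end{theo}
\bepf Put $a=w/m$, $\kappa=n/m$ and $c_k=2^{ka}\Omega(2^{-k})$, so that $\sum c_k<\infty$. Define
$$\beta(x,y)=y_+^a\sum_{k\ge1}c_k\cos(2^kx)\chi(2^ky),$$
$$h_t(x,y,z)=\big(x,\ t^my,\ t^w(z+\beta(x,y))-\beta(x,t^my)\big).$$
With $\theta_t(s)=s_+^a(\chi(s)-\chi(t^ms))$ we have, for $t>0$,
$$t^w\beta(x,y)-\beta(x,t^my)=t^w\sum_k\Omega(2^{-k})\cos(2^kx)\,\theta_t(2^ky).$$
So $h_t$ is of class $C^{l,\omega}$ by Lemma \ref{bumps}. As $y\to0^+$,
$$|\beta(x,y)|\le y^\kappa\sum_{2^ky\ge1}2^{k\kappa}\Omega(2^{-k})=o(y^\kappa).$$
Hence $h$ is of type $(m,n)$, with homogeneous coordinates $y$ and $z_{(w)}=z+\beta$ over the $x$-axis.

On the line $y=1$, $z=0$, the function $z_{(w)}$ equals $b(x)=\sum_kc_k\cos(2^kx)$. For any $L\ge1$,
$$|\Delta_v^{2L}b(-Lv)|=\sum_kc_k\big(2\sin(2^{k-1}v)\big)^{2L}.$$
If $2^k\delta\ge1$, the mean value of $(2\sin(2^{k-1}v))^{2L}$ over $0\le v\le\delta$ is bounded below by a positive constant depending only on $L$. Therefore
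\begin{equation}\label{low}
\sup_{0\le v\le\delta}|\Delta_v^{2L}b(-Lv)|\ge c\sum_{2^k\delta\ge1}c_k\ge c'\,\Omega_w(\delta).
\end{equation}
For $2L\ge l+1$, a difference of order $2L$ is a fixed linear combination of differences of order $l+1$. This proves (a).

In the H\"older case, (\ref{low}) with large $L$ shows that $b$ is not of class $C^s$ near $0$ for any $s>r-a$. Every homogeneous coordinate of weight $w$ has the form
$$\eta=e_1(x)(z+\beta)+e_2(x)y^a,$$
where the last term is absent unless $a$ is an integer. In every coordinate system, one such $\eta$ has $e_1(0)\ne0$. Evaluate it at $(x,0,1)$, $(x,-1,0)$ and $(x,1,0)$. If $\eta$ were of class $C^s$, then so would be $e_1$, $e_2$ and $e_1b+e_2$, and hence $b$ near $0$. This proves (b).

For the last statement, replace $c_k$ by $k^{-2}c_k$ and put $\theta(s)=s\chi(s)$. Then
$$t\beta(x,y)-\beta(x,ty)=\sum_kk^{-2}2^{-kr}\cos(2^kx)\big(t\theta(2^ky)-\theta(2^kty)\big).$$
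The function $\theta(s)-s_+$ is bounded, and so are all the derivatives of $\theta$ of positive order. Hence, on compact subsets of $\R_+\times\R$, the last bracket has $C^j$-norm $O(2^{kj})$ for every $j\ge0$. By interpolation, the $k$th term has $C^{l,\alpha}$-norm $O(k^{-2})$, so the action is jointly of class $C^{l,\alpha}$. The first inequality in (\ref{low}) still shows that $b$ is not of class $C^s$ for $s>r-1$. It remains to note that the sum of the vectors $(x,1,0)$ and $(x,-1,0)$ is $(x,0,b(x))$. \epf

Our last example shows that the smoothness of $h_0$ in Theorem \ref{hartogs} cannot be weakened to continuity. It also shows that condition (a) of Theorem \ref{half} cannot be weakened to pointwise convergence to a continuous map.

\begin{ex}
Let $\lambda\ge0$ be a smooth function on $\R$ which vanishes exactly on $[0,\infty)$. Consider the vector field $X=-\lambda(x)\partial_x-y\partial_y$ on the half-strip $[-2,\infty)\times[-1,1]$. It points outwards along the left side and inwards along the top. Glue the left side to a part of the top by $(-2,y)\sim(y,1)$. Flow boxes along the seam make the interior $\Sigma$ of the resulting surface a smooth manifold, on which $X$ is smooth and forward complete. Let $F$ be the direct limit of copies of $\Sigma$ under the time-one map. It is a manifold containing $\Sigma$, on which $X$ extends to a complete vector field with flow $\varphi_s$, and every orbit enters $\Sigma$. Put $h_t=\varphi_{-\log t}$ for $t>0$.

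An orbit which crosses the seam at a height $y\ge0$ continues down a vertical line in the region $x\ge0$. An orbit which crosses it at a negative height returns to the seam at a positive height. So every non-constant orbit ends on a vertical half-line in the region $x\ge0$, where $h_t(x,y)=(x,ty)$. With $h_0=\lim_{t\to0}h_t$ we obtain a homogeneous structure of type $(1,1)$, and all the maps $h_t$ with $t>0$ are smooth diffeomorphisms.

The map $h_0$ is continuous. Indeed, as $x\to0^-$, the time needed to reach the seam from $(x,y)$ tends to infinity. The height of the first crossing therefore tends to $0$, and so does the height of the second one, if it occurs. Thus $h_0$ is continuous at every point of $\Sigma$ with $x\ge0$, and hence everywhere, since $h_0=h_0\circ h_t$. However, $h_0(F)=[0,\infty)\times\{0\}$ has a boundary point, whereas $F$ has no boundary. So $h_0$ is not the projection of a vector bundle, even a topological one.
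\end{ex}

\end{document}
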